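\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\def\R{\mathbb R}
\def\proof{\noindent{\bf Proof }}
\def\proofbox{\hfill{\bf Q.E.D.}\medskip}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{Sharp stability of the simplex and the crosspolytope, and the optimal packing of $2d+1$ spherical caps in high dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

MSC2020 Subject class: 52C17

\begin{abstract}
We determine, up to absolute constant factors, how far an almost optimal packing of $d+1$ or $2d$ equal balls in $S^{d-1}$ can be from the regular one, for every dimension and every size of the error. For large $d$, we also find the unique optimal packing of $2d+1$ equal balls, confirming in these dimensions a conjecture of Ballinger, Blekherman, Cohn, Giansiracusa, Kelly and Sch\"urmann.
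\end{abstract}

\section{Introduction}

Few optimal packings of equal spherical balls are known, and the classical examples come from regular polytopes. Let $P$ be a simplicial regular polytope inscribed in $S^{d-1}$, $d\geq3$, with $f_0(P)$ vertices and spherical edge length $2\varphi_P$. The balls of radius $\varphi_P$ about the vertices form an optimal packing (see R.A.~Rankin \cite{Ran55} and K.~B\"or\"oczky \cite{Bor78}). We study what happens when the radius is decreased.

For $\eps\in[0,\varphi_P)$, call $X\subset S^{d-1}$ an {\it $\eps$-packing} if the spherical distance $\delta(x,y)$ of any two of its points is at least $2(\varphi_P-\eps)$. Let $\eps_P^*$ be the least $\eps$ for which some $\eps$-packing has more than $f_0(P)$ points. Let $D_P(\eps)$ be the least $D$ such that every $\eps$-packing of $f_0(P)$ points can be labelled bijectively as $\{x_v\}$ by the vertices of $P$ so that $\delta(x_v,\Phi v)\leq D$ for some orthogonal map $\Phi$ and all $v$. K.~B\"or\"oczky, K.J.~B\"or\"oczky, A.~Glazyrin and \'A.~Kov\'acs \cite{BBGK} proved the following.

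\medskip
\noindent{\bf Theorem A }{\it There exist $\eps_P,c_P>0$ such that $\eps_P^*\geq\eps_P$, and $D_P(\eps)\leq c_P\eps$ for $\eps<\eps_P$.}
\medskip

The table compares their constants with those obtained below.
$$
\begin{array}{|l|c|c|c|c|}
\hline
P&c_P\mbox{ in \cite{BBGK}}&\eps_P\mbox{ in \cite{BBGK}}&\mbox{new }c_P&\mbox{valid for}\\
\hline\hline
\mbox{simplex}&9d^{3.5}&1/(9d^{3.5})&5d^2&\mbox{all }\eps\\
\mbox{crosspolytope}&96d^3&1/(64d^4)&15\sqrt d&\eps\leq1/(40d)\\
\mbox{icosahedron}&44^9\cdot25\cdot10^7&10^{-9}&800&\mbox{small }\eps\\
\mbox{$600$-cell}&90^{116}\cdot10^{16}&10^{-14}&9\cdot10^4&\mbox{small }\eps\\
\hline
\end{array}
$$
K.J.~B\"or\"oczky and A.~Glazyrin \cite{BG} later proved stability for other codes attaining the linear programming bound. For the simplex, $\eps_P^*=\frac12\arcsin\frac1d$ by \cite{Ran55}. For the crosspolytope, I.~Balla \cite{Bal} showed that $\eps_P^*$ has order $1/d$.

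Our first theorem gives the order of $D_P(\eps)$ in $d$ and $\eps$ simultaneously.

\begin{theo}\label{main}
There is an absolute constant $C$ such that the following hold for $d\geq3$.
\begin{description}
\item{(i)} If $P$ is the simplex, then for all $\eps\in[0,\varphi_P)$,
$$\tfrac19\min\{1,d^2\eps\}\leq D_P(\eps)\leq5d^2\eps.$$
\item{(ii)} If $P$ is the crosspolytope and $s=\sin2\eps<\frac1d$, then
$$\frac18\min\left\{1,\frac{\sqrt d\,s}{1-ds}\right\}\leq D_P(\eps)\leq C\,\frac{\sqrt d\,s}{1-ds}.$$
Moreover, $\eps_P^*>\frac1{40d}$, and $D_P(\eps)\leq15\sqrt d\,\eps$ for $\eps\leq\frac1{40d}$.
\end{description}
\end{theo}

Since $D_P$ is non-decreasing, $\frac18\leq D_P(\eps)\leq\pi$ in the remaining range $s\geq\frac1d$ of (ii).

To find $\eps_P^*$ exactly for the crosspolytope is to find the optimal packing of $2d+1$ balls. B.~Ballinger, G.~Blekherman, H.~Cohn, N.~Giansiracusa, E.~Kelly and A.~Sch\"urmann \cite[Section~3]{BBC} conjectured that the unique solution is a set ${\cal C}_d$ made of a pole and two parallel regular simplices in dual position (see Section~\ref{secprep}). Its largest scalar product is the unique root $\alpha_d\in(0,\frac1d)$ of
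\begin{equation}\label{cubic}
g_d(s)=d(d-2)^2s^3-d^2s^2-ds+1.
\end{equation}
The case $d=3$ is due to K.~Sch\"utte and B.L.~van der Waerden \cite{SW}. We prove the conjecture in all but finitely many dimensions.

\begin{theo}\label{exact}
There exists $d_0$ such that for $d\geq d_0$, any $2d+1$ points of $S^{d-1}$ with pairwise scalar products at most $\alpha_d$ form a set congruent to ${\cal C}_d$. In particular, $\eps_P^*=\frac12\arcsin\alpha_d$ for the crosspolytope if $d\geq d_0$.
\end{theo}

The proof is effective, but we have not computed $d_0$, and it does not settle the dimensions $4\leq d<d_0$. Finally, we find the best constant of Theorem~A as $\eps\to0$ for the two infinite families.

\begin{theo}\label{limit}
As $\eps\to0^+$, the ratio $D_P(\eps)/\eps$ tends to $\frac12(d-1)(d+2)$ for the simplex and to $3\sqrt{d-1}$ for the crosspolytope. Its upper limit is less than $800$ for the icosahedron and less than $9\cdot10^4$ for the $600$-cell.
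\end{theo}

The last two bounds are not claimed to be sharp.

We use the following notation. An {\it $s$-code} is a finite set of unit vectors with pairwise scalar products at most $s$. Its Gram matrix is
\begin{equation}\label{gram}
G=(1-s)I+sJ-B,
\end{equation}
where $J$ is the all-ones matrix, and $B$ is symmetric with zero diagonal and non-negative entries. We write $\|\cdot\|$ for the Euclidean and operator norms, $\|\cdot\|_1$ for the $\ell_1$-norm, and $\|\cdot\|_{\rm HS}$ for the Hilbert--Schmidt norm. Constants implied by $O(\cdot)$ and by ``large $d$'' are absolute, except in Section~\ref{seclimit}.

The main tool is a splitting of a code into almost antipodal pairs. It starts from the inequality $\tr B^3\geq0$, whose use for such codes is due to Balla \cite{Bal}. We then examine the linear dependences among the pairs, an approach related to the work of B.~Bukh and C.~Cox \cite{BC} on antipodal codes.

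Section~\ref{secprep} contains two lemmas, and Section~\ref{secsimplex} deals with simplices. The splitting is constructed in Section~\ref{secpairs}. It is applied to $2d$ points in Section~\ref{seccross} and to $2d+1$ points in Section~\ref{secexact}. Theorem~\ref{limit} is proved in Section~\ref{seclimit}, the only place where Theorem~A is used.

\section{Two preparatory statements}\label{secprep}

\begin{lemma}\label{polar}
Let $\Pi$ be the orthogonal projection of $\R^n$ onto a $d$-dimensional subspace $L$, let $U$ be a $d\times n$ matrix with $U=U\Pi$, and let $\lambda\geq1$. There is a $d\times n$ matrix $W$ with $W^TW=\lambda\Pi$ and
$$\|(U-W)w\|\leq\|(U^TU-\lambda\Pi)w\|\quad\mbox{for all }w\in\R^n.$$
\end{lemma}
\proof By the polar decomposition, $U=\Psi(U^TU)^{1/2}$ for a linear isometry $\Psi:L\to\R^d$. Take $W=\sqrt\lambda\,\Psi\Pi$, and apply $|\sqrt t-\sqrt\lambda|\leq|t-\lambda|$ to the eigenvalues $t$ of $U^TU$ on $L$.
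\proofbox

Next we describe the configuration behind ${\cal C}_d$. For $n\geq2$ and $0\leq s\leq\frac1n$, set
\begin{equation}\label{hxi}
h=\sqrt{\frac{1+(n-1)s}{n}},\qquad\xi=\frac{h(1-ns)}{1+(n-2)s}.
\end{equation}
Fix $p\in S^{n-1}$ and the vertices $w_1,\ldots,w_n$ of a regular simplex inscribed in $S^{n-1}\cap p^\bot$. Let $Z_n(s)$ consist of the $2n$ points
$$x_i=\xi p-\sqrt{1-\xi^2}\,w_i,\qquad y_i=-hp+\sqrt{1-h^2}\,w_i.$$

\begin{lemma}\label{model}
The set $Z_n(s)$ is an $s$-code. For $i\neq j$, we have $\ip{y_i}{y_j}=\ip{x_i}{y_j}=s$ and $\ip{x_i}{x_j}=\frac{n\xi^2-1}{n-1}$.
\end{lemma}
\proof The formulas follow from $\ip{w_i}{w_j}=\frac{-1}{n-1}$ and the identities
$$1-h^2=\frac{(n-1)(1-s)}n,\qquad\sqrt{1-\xi^2}=\frac{1+ns}{1+(n-2)s}\sqrt{1-h^2}.$$
As $0\leq\xi\leq h$, we have $\ip{x_i}{x_j}\leq s$ and $\ip{x_i}{y_i}<0$.
\proofbox

If $n=d$, then $d(1+(d-2)s)^2(\xi^2-s^2)=(1-s)g_d(s)$. The polynomial $g_d$ decreases and changes sign on $[0,\frac1d]$, so $\xi=s$ exactly for $s=\alpha_d$. Therefore
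$${\cal C}_d=Z_d(\alpha_d)\cup\{p\}$$
is an $\alpha_d$-code of $2d+1$ points.

\section{The proof of Theorem~\ref{main} for Simplices}\label{secsimplex}

Let $n=d+1$ and $s=\cos(2\varphi_P-2\eps)=-\frac1d+\sigma$, so $0\leq\sigma\leq2\eps$. Let $x_1,\ldots,x_n$ be an $s$-code with centroid $g$. Write ${\bf1}$ for the all-ones vector, $\Pi=I-J/n$, and $\theta=(\frac{nd}2+1)\sigma$.

By (\ref{gram}) and ${\bf1}^TG{\bf1}\geq0$, the entries of $B$ add up to at most $nd\sigma$. By symmetry, each row sum is at most $nd\sigma/2$. Hence $\|B\|\leq nd\sigma/2$ and $\|B{\bf1}\|\leq\sqrt2\,\theta$. The matrix $U$ with columns $x_i-g$ satisfies $U=U\Pi$ and
$$\left\|U^TU-\tfrac nd\Pi\right\|=\|\sigma\Pi+\Pi B\Pi\|\leq\theta.$$
Lemma~\ref{polar} provides vertices $v_1,\ldots,v_n\in S^{d-1}$ of a regular simplex with $\|x_i-g-v_i\|\leq\theta$. If $\theta\leq1$, then the eigenvalues of $UU^T$ are at least $\frac nd-1=\frac1d$, and thus
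$$\|g\|\leq\sqrt d\,\|U^Tg\|=\frac{\sqrt d}n\|\Pi B{\bf1}\|\leq\theta.$$
Hence $\|x_i-v_i\|\leq2\theta$ and $\delta(x_i,v_i)\leq\pi\theta$. The last inequality is trivial if $\theta>1$. As $\pi\theta\leq\pi(d^2+d+2)\eps\leq5d^2\eps$, the upper bound follows.

For the lower bound, first let $t=d\sigma\leq1$, in which case $\sigma\geq\eps$. Take $d-1$ unit vectors with pairwise scalar products $s$, and the two unit vectors $x_\pm$ that have scalar product $s$ with each of them. Then $\ip{x_+}{x_-}=\frac{2(d-1)s^2}{1+(d-2)s}-1$, so
\begin{equation}\label{simplexlow}
-\frac1d-\ip{x_+}{x_-}=\frac{d-1}d\cdot\frac{(d+2-2t)t}{2+(d-2)t}\geq\frac23\cdot\frac{dt}{2+dt}\geq\frac29\min\{1,dt\}.
\end{equation}
These $d+1$ points form an $s$-code. Therefore $2D_P(\eps)\geq\delta(x_+,x_-)-2\varphi_P\geq\frac29\min\{1,dt\}$, where $dt\geq d^2\eps$. For $t>1$, the case $t=1$ gives $D_P(\eps)\geq\frac19$.
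\proofbox

\section{Almost antipodal pairs}\label{secpairs}

In this section, $X\subset S^{d-1}$ is an $s$-code of $N$ points, where $N\in\{2d,2d+1\}$ and $0\leq s\leq\frac1d$. We set $M=2+2Ns<7$, and $\kappa(x)=-\min\{\ip xy:y\in X\setminus\{x\}\}$ for $x\in X$.

\begin{lemma}\label{spectral}
\begin{description}
\item{(i)} The Gram matrix of $X$ satisfies $\|G\|\leq M$.
\item{(ii)} $\sum_{x\in X}(1-\kappa(x))=O(1)$.
\item{(iii)} If $s\leq\frac1{20d}$, then $N=2d$ and $\kappa(x)>\frac34$ for all $x\in X$.
\end{description}
\end{lemma}
\proof Let $\Delta=\frac{Ns}{1-s}$, and let $\lambda_1\geq\ldots\geq\lambda_N$ be the eigenvalues of
$$A=\frac B{1-s}=I+\frac s{1-s}J-\frac G{1-s}.$$
Since $G$ is positive semidefinite, $\lambda_1\leq1+\Delta$ and $\lambda_2\leq1$. Restricting the quadratic form of $A$ to $\ker G$ gives $\lambda_{N-d}\geq1$. The entries of $A$ are non-negative, so $\lambda_N\geq-\lambda_1$. Thus $\|G\|\leq2(1-s)(1+\Delta)\leq M$, proving (i).

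We have $\lambda_2=\ldots=\lambda_{N-d}=1$, and we write the last $d$ eigenvalues as $-1-\theta_i$ with $\theta_i\in[-2,\Delta]$. From $\tr A=0$ we get $\sum\theta_i=\lambda_1-1+N-2d\geq0$, and hence $\tr A^2\geq N$. Moreover, $\tr(2I+3A-A^3)\leq2N$. Since
$$2+3t-t^3=(t+1)^2(2-t)=4-(t-1)^2(t+2),$$
this says that
\begin{equation}\label{third}
2(N-2d)+\sum_{i=1}^d\theta_i^2(3+\theta_i)\leq(\lambda_1-1)^2(\lambda_1+2)\leq\Delta^2(3+\Delta).
\end{equation}
The function $(2+\theta)^2/(3+\theta)$ increases for $\theta\geq-2$, so (\ref{third}) yields
$$\|A^2-I\|_{\rm HS}^2=(\lambda_1^2-1)^2+\sum\theta_i^2(2+\theta_i)^2\leq\Lambda,\quad\mbox{where }\Lambda=2\Delta^2(2+\Delta)^2.$$

Let $r_x=\sum_yA_{xy}^2$ and $\mu_x=\max_yA_{xy}^2=\big(\frac{\kappa(x)+s}{1-s}\big)^2$. We have $((A^2)_{yz})^2\geq\sum_xA_{xy}^2A_{xz}^2$ and $\sum_{y\neq z}A_{xy}^2A_{xz}^2\geq r_x(r_x-\mu_x)$. Therefore
$$\sum_{x\in X}T_x\leq\Lambda,\quad\mbox{where }T_x=(r_x-1)^2+r_x(r_x-\mu_x)\geq0.$$
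Considering $r_x\geq\frac12$ and $r_x<\frac12$ separately shows that $r_x-\mu_x\leq2T_x$. As $\sum r_x=\tr A^2\geq N$, we obtain $\sum(1-\mu_x)\leq2\Lambda=O(1)$. Now (ii) follows from $\mu_x\leq\kappa(x)+O(1/d)$.

If $s\leq\frac1{20d}$, then $\Delta<0.12$, and (\ref{third}) forces $N=2d$. In turn, $\Delta<0.102$ and $\Lambda<\frac19$. Minimizing $T_x$ in $r_x$ gives $T_x\geq1-(2+\mu_x)^2/8$. Hence $\mu_x>\frac23$ and $\kappa(x)=(1-s)\sqrt{\mu_x}-s>\frac34$.
\proofbox

If $\ip xy\leq-\frac34$ and $\ip xz\leq-\frac34$ for $x,y,z\in X$, then $\|y+z\|\geq\frac32$, so $\ip yz\geq\frac18$. Consequently, if $s<\frac18$, then the points with $\kappa(x)\geq\frac34$ split into pairs $\{x,y\}$ with $\kappa(x)=\kappa(y)=-\ip xy$. We call these the {\it opposite pairs}.

For $\eta>0$, an {\it $\eta$-pairing} of $X$ consists of disjoint pairs $\{x_i,y_i\}\subset X$, $i=1,\ldots,n$, with $\ip{x_i}{y_i}\leq-\eta$, together with the set $E$ of the remaining points. For $c\in\R^n$, we put
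$$\beta_i=s-\ip{x_i}{y_i}\geq\eta,\qquad H=\sum_{i=1}^n\frac1{\beta_i},\qquad\|c\|_\beta^2=\sum_{i=1}^n\beta_ic_i^2.$$
Thus $\|c\|_1\leq\sqrt H\,\|c\|_\beta$. A {\it relation} is a pair $(c,t)\in\R^n\times\R^E$ such that
$$\sum_{i=1}^nc_i(x_i-y_i)=\sum_{w\in E}t_ww.$$
We write $z$ for this common value, and $z_\pm=\sum_w\max\{\pm t_w,0\}\,w$. Note that $\ip{z_+}{z_-}\leq s\|t\|_1^2/4$.

\begin{lemma}\label{relation}
Every relation satisfies
\begin{align}
\|z\|&\leq\sqrt{2M/\eta}\,\|c\|_\beta,\label{rel1}\\
\|c\|_\beta^2&\leq s\|c\|_1^2+s\|c\|_1\|t\|_1+\ip{z_+}{z_-}\leq s\left(\|c\|_1+\tfrac12\|t\|_1\right)^2.\label{rel2}
\end{align}
In particular, the vectors $x_i-y_i$ are independent if $sH<1$.
\end{lemma}
\proof Lemma~\ref{spectral} (i) gives $\|z\|^2\leq2M\|c\|^2$, and hence (\ref{rel1}). For (\ref{rel2}), interchange $x_i$ and $y_i$ where necessary so that $c_i\geq0$. The vectors $\sum c_ix_i+z_-$ and $\sum c_iy_i+z_+$ coincide, so their scalar product is non-negative. Expanding it gives (\ref{rel2}). If $t=0$, then (\ref{rel2}) implies $\|c\|_\beta^2\leq sH\|c\|_\beta^2$, which proves the last statement.
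\proofbox

\begin{lemma}\label{plane}
If $sH\leq1.1$ and $n+|E|\geq d+2$, then there is $t\in\R^E$ with $\|t\|_1=1$ and $\|\sum_{w\in E}t_ww\|\leq10\sqrt{2Ms/\eta}$.
\end{lemma}
\proof The relations form a linear space of dimension at least two. We claim that some non-zero relation satisfies
$$\|c\|_1\leq\frac{2\sqrt2}\pi\sqrt H\,\|c\|_\beta.$$
This is clear if a non-zero relation has $c=0$. Otherwise, take two relations whose first components $c',c''$ are orthonormal with respect to $\|\cdot\|_\beta$. The claim then follows from
$$\frac1{2\pi}\int_0^{2\pi}\|c'\cos\theta+c''\sin\theta\|_1\,d\theta=\frac2\pi\sum_{i=1}^n\sqrt{(c_i')^2+(c_i'')^2}\leq\frac2\pi\sqrt{2H}.$$
Since $\frac{2\sqrt2}\pi\sqrt{1.1}<0.95$, (\ref{rel2}) gives $\|c\|_\beta\leq10\sqrt s\,\|t\|_1$ for this relation. In particular, $t\neq0$. Normalize $t$ and apply (\ref{rel1}).
\proofbox

\begin{lemma}\label{pairing}
There is an absolute constant $\eta\in(0,\frac18]$ such that for large $d$, the code $X$ has an $\eta$-pairing with
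$$n\geq N-d-1,\qquad\sum_{i=1}^n\left|\frac1{\beta_i}-1\right|=O(1),$$
and $|\ip w{w'}|\leq\eta$ for distinct $w,w'\in E$. In particular, $H=d+O(1)$.
\end{lemma}
\proof Let $C_1\geq1$ be an absolute bound for the sum in Lemma~\ref{spectral} (ii), let $\eta=1/(8C_1)$, and assume $d>1/\eta$. Take all opposite pairs. At most $4C_1$ points remain. Among these, add a maximal family of disjoint pairs with scalar product at most $-\eta$. By maximality and $s<\eta$, we have $|\ip w{w'}|\leq\eta$ for distinct $w,w'\in E$.

Each opposite pair satisfies $|1/\beta_i-1|\leq\frac43(1-\kappa(x_i)+s)$, and each of the $O(1)$ other pairs satisfies $|1/\beta_i-1|\leq1/\eta$. Thus $\sum|1/\beta_i-1|=O(1)$. As $n\leq d$, it follows that $sH\leq1.1$ for large $d$.

Since $\eta|E|\leq\frac12$, every $t\in\R^E$ satisfies
$$\Big\|\sum_{w\in E}t_ww\Big\|^2\geq\frac{\|t\|^2}2\geq\frac{\|t\|_1^2}{8C_1}.$$
For large $d$, this is incompatible with the conclusion of Lemma~\ref{plane}. Hence $N-n=n+|E|\leq d+1$.
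\proofbox

We will also use that the midpoint of a chord of the sphere is its point closest to the origin. For unit vectors $x,y$, this gives
\begin{equation}\label{chord}
\|t_1x+t_2y\|\geq\tfrac12(|t_1|+|t_2|)\min\{\|x+y\|,\|x-y\|\}.
\end{equation}

\section{The proof of Theorem~\ref{main} for Crosspolytopes}\label{seccross}

Here the $\eps$-packings are the $s$-codes with $s=\sin2\eps$. We keep the notation of Section~\ref{secpairs}.

\begin{lemma}\label{close}
Let $N=2d$, and let $X$ have an $\eta$-pairing with $n=d$ and $sH<1$. Then there is an orthonormal basis $v_1,\ldots,v_d$ such that
$$\|x_j-v_j\|,\ \|y_j+v_j\|\leq s\sqrt d+\Big(1+\sqrt{M/2}\Big)\varrho,\quad\mbox{where }\varrho=\sqrt{\frac{2M}\eta}\cdot\frac{s\sqrt H}{1-sH}.$$
\end{lemma}
\proof Let $m_j=\frac12(x_j+y_j)$ and $u_j=\frac12(x_j-y_j)$. Fix $j$, and consider the pairing formed by the other $d-1$ pairs, with $E=\{x_j,y_j\}$. It has a non-zero relation, and $t\neq0$ by Lemma~\ref{relation}, so we may assume $\|t\|_1=1$. As $\ip{x_j}{y_j}<0$, we have $\ip{z_+}{z_-}\leq0$. Hence (\ref{rel2}) gives $(1-sH)\|c\|_\beta\leq s\sqrt H$. By (\ref{chord}) and (\ref{rel1}),
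$$\|m_j\|\leq\|z\|\leq\varrho.$$

For $i\neq j$, each of the numbers $\ip{m_i}{m_j}\pm\ip{u_i}{u_j}$ is the mean of two scalar products of distinct points of $X$, and so is at most $s$. Also $1-\|u_j\|^2=\|m_j\|^2$. Thus the matrix $U$ with columns $u_j$ satisfies $|(U^TU-I)_{ij}|\leq s+|\ip{m_i}{m_j}|$ for all $i,j$. By Lemma~\ref{spectral} (i),
$$\sum_{i=1}^d\ip{m_i}{m_j}^2\leq\frac12\sum_{x\in X}\ip x{m_j}^2\leq\frac M2\varrho^2.$$
Lemma~\ref{polar} now gives an orthonormal basis with $\|u_j-v_j\|\leq s\sqrt d+\sqrt{M/2}\,\varrho$. Finally, $x_j=m_j+u_j$ and $y_j=m_j-u_j$.
\proofbox

\noindent{\bf Step 1 }{\it The upper bound for $s\leq\frac1{20d}$}

By Lemma~\ref{spectral} (iii), there is no $s$-code of $2d+1$ points, and an $s$-code of $2d$ points consists of $d$ opposite pairs. Apply Lemma~\ref{close} with $\eta=\frac34$, $M\leq2.2$, $H\leq\frac43d$ and $sH\leq\frac1{15}$. Then $\varrho\leq\frac{10}7\sqrt{4.4}\,s\sqrt d\leq3s\sqrt d$, and the Euclidean distances in the lemma are at most $7.15s\sqrt d<0.21$. Hence $D_P(\eps)\leq7.5s\sqrt d\leq15\sqrt d\,\eps$. This covers all $\eps\leq\frac1{40d}$.

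\medskip
\noindent{\bf Step 2 }{\it The upper bound for $\frac1{20d}<s<\frac1d$}

Let $R=\frac{\sqrt d\,s}{1-ds}$. Since $D_P\leq\pi$, we are done whenever $R$ is bounded below by a positive absolute constant. As $R>\frac1{20\sqrt d}$, we may assume that $d$ is large and $R\leq1$. The pairing of Lemma~\ref{pairing} then has $n\in\{d-1,d\}$ and
$$1-sH\geq1-ds-O(s)\geq\tfrac12(1-ds).$$
If $n=d$, then Lemma~\ref{close} gives the bound $O(R)$.

If $n=d-1$, then $E=\{x,y\}$ with $|\ip xy|\leq\frac18$, and as above there is a relation with $\|t\|_1=1$. By (\ref{chord}), $\|z\|\geq\frac12$, so $\|c\|_\beta^{-1}=O(1)$ by (\ref{rel1}). Now (\ref{rel2}) gives
$$1-sH\leq\frac{s\sqrt H}{\|c\|_\beta}+\frac s{4\|c\|_\beta^2}=O(s\sqrt d).$$
Thus $1/R=O(1)$, and we are done again.

\medskip
\noindent{\bf Step 3 }{\it The lower bound}

Place $Z_{d-1}(s)$ in $e^\bot$ for some $e\in S^{d-1}$. Let $\xi$ be given by (\ref{hxi}) with $n=d-1$, and let $t=\min\{\frac12,s/\xi\}$. Adding the points $tp\pm\sqrt{1-t^2}\,e$ produces an $s$-code of $2d$ points. The distance $\pi-2\arcsin t$ of the new points differs by at least $t$ from both $\frac\pi2$ and $\pi$. Hence $D_P(\eps)\geq t/2$. Since $\xi\leq\frac2{\sqrt d}(1-ds+s)$, we have $s/\xi\geq\frac14\min\{\frac{\sqrt d\,s}{1-ds},\sqrt d\}$, which completes the proof.
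\proofbox

\section{The case of $2d+1$ balls}\label{secexact}

We prove Theorem~\ref{exact}. Let $d$ be large, let $s=\alpha_d$, and let $h$ be given by (\ref{hxi}) with $n=d$. The equation $\xi=s$ reads $1-ds=s(1+(d-2)s)/h$. As $h\geq d^{-1/2}$, it shows that $s\sim1/d$ as $d\to\infty$, and then that $h\sim1-ds\sim\sqrt{2/d}$. We set
$$\gamma=\frac s{2h}\sim\frac1{\sqrt{8d}},\qquad\beta=\frac{(1-s)(1+ds)}{1+(d-2)s}=1+O(1/d).$$
Direct computation gives $\beta=ds+dh\xi$, and so
\begin{equation}\label{beta}
\beta/d=s+sh.
\end{equation}

Let $X$ be an $s$-code of $2d+1$ points. Lemma~\ref{pairing} splits it into $d$ pairs $\{x_i,y_i\}$ and one more point $p$. Since $sH=ds+O(1/d)<1$, the vectors $x_i-y_i$ form a basis. After interchanging $x_i$ and $y_i$ where necessary, there are $c_i\geq0$ with $\sum c_i=1$ such that
$$\bar x=\sum c_ix_i\quad\mbox{and}\quad\bar y=\sum c_iy_i$$
make $\bar x-\bar y$ a positive multiple of $p$. Thus
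$$\bar x=\xi'p+w,\qquad\bar y=-h'p+w,$$
where $w\in p^\bot$, $\xi'+h'>0$, $\xi'\leq s$ and $-h'\leq s$.

For $i\neq j$, let $a_{ij}=s-\ip{x_i}{y_j}$ and $b_{ij}=s-\ip{y_i}{y_j}$, and let $a_{ii}=b_{ii}=0$. Our aim is to show that $w$ and the non-negative numbers
$${\cal A}=\sum_{i,j}c_ic_ja_{ij},\qquad{\cal B}=\sum_{i,j}c_ic_jb_{ij},\qquad{\cal V}=\sum_i\Big(c_i-\frac1d\Big)^2=\sum_ic_i^2-\frac1d$$
all vanish.

\medskip
\noindent{\bf Step 1 }{\it The basic inequality}

Expanding the scalar products gives
$$\|w\|^2-\xi'h'=\ip{\bar x}{\bar y}=s-\sum\beta_ic_i^2-{\cal A},\qquad\|\bar y\|^2=h^2+(1-s){\cal V}-{\cal B}.$$
If $h'\geq0$, then $\xi'h'\leq sh'\leq s\|\bar y\|$. If $h'<0$, then $\xi'>0$ and $\xi'h'<0$. In both cases,
$$\xi'h'\leq s\|\bar y\|\leq s\,\frac{h^2+\|\bar y\|^2}{2h}\leq sh+\gamma({\cal V}-{\cal B}).$$
Together with (\ref{beta}), this yields
\begin{equation}\label{basic}
\sum\beta_ic_i^2+{\cal A}+\gamma{\cal B}+\|w\|^2\leq\frac\beta d+\gamma{\cal V}.
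\end{equation}

\noindent{\bf Step 2 }{\it The point $p$ is almost orthogonal to all other points}

By Lemma~\ref{pairing}, $H=d+O(1)$ and $\sum(\frac1{d\beta_i}-\frac1d)^2=O(d^{-2})$. Hence
$$\sum\beta_ic_i^2=\frac2d-\frac H{d^2}+\sum\beta_i\Big(c_i-\frac1{d\beta_i}\Big)^2\geq\frac1d+\frac\eta2{\cal V}-O(d^{-2}).$$
Since $\gamma<\eta/4$ for large $d$, we deduce from (\ref{basic}) that
\begin{equation}\label{rough}
{\cal V}=O(d^{-2}),\quad{\cal B}=O(d^{-3/2}),\quad\|w\|=O(1/d),\quad\max_ic_i=O(1/d).
\end{equation}
It follows that $h'^2=\|\bar y\|^2-\|w\|^2\sim2/d$. As $h'\geq-s$, we have $h'\sim\sqrt{2/d}$. For $x\in X\setminus\{p\}$,
$$-h'\ip px=\ip{\bar y-w}x\leq s+\max_ic_i+\|w\|=O(1/d).$$
Since also $\ip px\leq s$, we conclude that
\begin{equation}\label{pole}
|\ip px|=O(d^{-1/2})\quad\mbox{for }x\in X\setminus\{p\}.
\end{equation}

\noindent{\bf Step 3 }{\it Uniform estimates for the pairs}

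Fix $j$, and apply Lemma~\ref{plane} to the other $d-1$ pairs and $E=\{x_j,y_j,p\}$. We obtain $t$ with $\|t\|_1=1$ and $\|t_1x_j+t_2y_j+t_3p\|=O(d^{-1/2})$. Taking the scalar product with $p$ and using (\ref{pole}) gives $|t_3|=O(d^{-1/2})$. Now (\ref{chord}) and $\ip{x_j}{y_j}<0$ yield $\|x_j+y_j\|=O(d^{-1/2})$.

For $i\neq j$, the four non-negative numbers $s-\ip uv$ with $u\in\{x_i,y_i\}$ and $v\in\{x_j,y_j\}$ add up to $4s-\ip{x_i+y_i}{x_j+y_j}=O(1/d)$. Also $\beta_j=1+s-\frac12\|x_j+y_j\|^2$. Therefore
\begin{equation}\label{uniform}
a_{ij}=O(1/d),\quad b_{ij}=O(1/d),\quad\beta_j=1+O(1/d)\quad\mbox{for all }i,j.
\end{equation}

Consider the averages $a_i=\frac1d\sum_ja_{ij}$, $b_i=\frac1d\sum_jb_{ij}$, $\bar a=\frac1d\sum_ia_i$ and $\bar b=\frac1d\sum_ib_i$. At most $4d^2{\cal V}$ indices $i$ have $c_i<\frac1{2d}$. Estimating the terms that involve such an index by (\ref{uniform}), we get
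\begin{equation}\label{averages}
\bar a\leq4{\cal A}+O({\cal V}),\qquad\bar b\leq4{\cal B}+O({\cal V}).
\end{equation}
In particular, $\sum_{i,j}b_{ij}^2=O(d\bar b)=O(d^{-1/2})$ by (\ref{uniform}) and (\ref{rough}). So for large $d$, all eigenvalues of the Gram matrix $(1-s)I+sJ-(b_{ij})$ of $y_1,\ldots,y_d$ are at least $\frac12$. Hence these vectors form a basis, and
\begin{equation}\label{frame}
\|u\|^2\leq2\sum_{j=1}^d\ip u{y_j}^2\quad\mbox{for }u\in\R^d.
\end{equation}

\noindent{\bf Step 4 }{\it Comparing $\beta_i$ with $\beta$}

We define $\omega=\frac s{1+(d-1)s}\leq\frac1d$ and
$$q=\omega\sum_{j=1}^dy_j,\qquad q_i=\frac{(1-s)x_i+\beta_iy_i}{1-s+\beta_i},\qquad F(t)=1-\frac{2(1-s)t}{1-s+t}.$$
Using $\ip{x_i}{y_i}=s-\beta_i$ and the definition of $\beta$, one checks that
$$\ip{q_i}{y_i}=s,\qquad\|q_i\|^2=F(\beta_i),\qquad F(\beta)=d\omega s.$$
For all $i,j$, we therefore have
$$0\leq s-\ip{q_i}{y_j}\leq a_{ij}+b_{ij},\qquad0\leq s-\ip q{y_j}=d\omega b_j\leq b_j.$$
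Summing over $j$ gives $\ip{q_i}q\leq F(\beta)$ and $\|q\|^2\geq F(\beta)-\bar b$. Moreover, (\ref{frame}) and (\ref{uniform}) give
$$\|q_i-q\|^2\leq2\sum_j(a_{ij}+b_{ij}+b_j)^2=O(a_i+b_i+\bar b).$$
Consequently,
$$F(\beta_i)=\|q_i-q\|^2+2\ip{q_i}q-\|q\|^2\leq F(\beta)+O(a_i+b_i+\bar b).$$
Both $\beta_i$ and $\beta$ are $1+O(1/d)$, so $F'\leq-\frac13$ between them. Hence $\beta_i\geq\beta-O(a_i+b_i+\bar b)$. Multiplying by $c_i^2=O(d^{-2})$, summing over $i$ and using (\ref{averages}), we obtain
\begin{equation}\label{fine}
\sum\beta_ic_i^2\geq\frac\beta d+\beta{\cal V}-O\left(\frac{{\cal A}+{\cal B}+{\cal V}}d\right).
\end{equation}

\noindent{\bf Step 5 }{\it Identifying the code}

By (\ref{basic}) and (\ref{fine}),
$$(\beta-\gamma){\cal V}+{\cal A}+\gamma{\cal B}+\|w\|^2\leq O\left(\frac{{\cal A}+{\cal B}+{\cal V}}d\right).$$
Since $\gamma\sim(8d)^{-1/2}$, this forces ${\cal V}={\cal A}={\cal B}=0$ and $w=0$ for large $d$. Thus $c_i=\frac1d$ for all $i$, and $\ip{y_i}{y_j}=\ip{x_i}{y_j}=s$ for $i\neq j$.

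The $y_i$ are now determined up to an orthogonal map, and $p=-\bar y/\|\bar y\|$. The equations $\ip x{y_j}=s$, $j\neq i$, define a line, which meets $S^{d-1}$ exactly in $y_i$ and $x_i$. By Lemma~\ref{model}, $X$ is congruent to ${\cal C}_d$. As the scalar product $\alpha_d$ occurs in ${\cal C}_d$, there is no $s'$-code of $2d+1$ points with $s'<\alpha_d$.
\proofbox

\section{The constants for small $\eps$}\label{seclimit}

We prove Theorem~\ref{limit} by the linearization used in rigidity theory (see H.~Cohn, Y.~Jiao, A.~Kumar, S.~Torquato \cite{CJKT}). Here $P$ is fixed, and $\varphi=\varphi_P$.

For an edge $uv$ of $P$, let $\tau_{uv}=(v-u\cos2\varphi)/\sin2\varphi$ be the unit tangent at $u$ pointing to $v$. A {\it field} $f$ assigns a vector $f_v\in v^\bot$ to each vertex $v$. It changes the spherical length of the edge $uv$ at the rate
$$\ell_{uv}=-\ip{f_u}{\tau_{uv}}-\ip{f_v}{\tau_{vu}}=-\frac{\ip{f_u}v+\ip{f_v}u}{\sin2\varphi}.$$
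By regularity, the tangents at each vertex add up to zero, so the sum of $\ell_e$ over all edges is zero. Call $f$ {\it admissible} if $\ell_e\geq-2$ for every edge. Let $\|f\|_*=\min_K\max_v\|f_v-Kv\|$, where $K$ runs over the skew-symmetric matrices.

\begin{lemma}\label{linear}
$\limsup_{\eps\to0^+}D_P(\eps)/\eps\leq\sup\{\|f\|_*:f\mbox{ is admissible}\}$.
\end{lemma}
\proof Take $\eps_k\to0$ along which the upper limit is attained, and $\eps_k$-packings realizing $D_P(\eps_k)$. By Theorem~A, after applying orthogonal maps and passing to a subsequence, their points are $v+\eps_kf_v+o(\eps_k)$ for a field $f$. This field is admissible. Now compare the packings with $e^{\eps_kK}P$.
\proofbox

\noindent{\bf The icosahedron and the $600$-cell.} Let $f$ be admissible. Suppose that $P$ has $f_1(P)$ edges, each lying in $m$ facets. Since $\sum\ell_e=0$, we have $\sum|\ell_e|\leq4f_1(P)$.

For a facet $F$, let $V_F$ be the matrix whose columns are its vertices. Let $L_F$ be the linear map with $L_Fv=f_v$ at these vertices, and let $S_F=\frac12(L_F+L_F^T)$. The matrix $2V_F^TS_FV_F$ has zero diagonal and off-diagonal entries $-\ell_{uv}\sin2\varphi$. The least eigenvalue of $V_F^TV_F$ is $1-\cos2\varphi$, so
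$$\|S_F\|_{\rm HS}\leq\frac{\cot\varphi}{\sqrt2}\sum_{e\subset F}|\ell_e|.$$
If $F$ and $F'$ share $d-1$ vertices, then $L_F-L_{F'}$ has rank at most one, and hence
\begin{equation}\label{rankone}
\|L_F-L_{F'}\|\leq\sqrt2\,\|S_F-S_{F'}\|_{\rm HS}.
\end{equation}
Fix a facet $F_0$, and put $K=L_{F_0}-S_{F_0}$. Joining $F_0$ to any facet by a chain of distinct adjacent facets, we obtain
$$\|f\|_*\leq\max_F\|L_F-K\|\leq2\sqrt2\sum_F\|S_F\|_{\rm HS}\leq8mf_1(P)\cot\varphi.$$
For the icosahedron, $m=2$, $f_1(P)=30$ and $\cot\varphi<1.62$. For the $600$-cell, $m=5$, $f_1(P)=720$ and $\cot\varphi<3.08$. This gives the stated bounds.

\medskip
\noindent{\bf The simplex.} Let $\mu=\frac12(d-1)(d+2)$. In (\ref{simplexlow}), we have $t=2d\eps\sin2\varphi+O(\eps^2)$. Thus $\delta(x_+,x_-)=2\varphi+2\mu\eps+O(\eps^2)$, and the lower limit of $D_P(\eps)/\eps$ is at least $\mu$.

For an edge $uv$, consider the field with values $-\mu\tau_{uv}$ at $u$, $-\mu\tau_{vu}$ at $v$, and $-\frac{d-1}2(\tau_{wu}+\tau_{wv})$ at any other vertex $w$. All its values have norm at most $\mu$. Distinct tangents at a vertex have scalar product $\frac{-1}{d-1}$, which gives $\ell_e=-2$ for every edge $e\neq uv$. The rate vectors of these fields are therefore the vertices of the simplex $\{\ell:\ell_e\geq-2,\ \sum\ell_e=0\}$.

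So any admissible $f$ differs from a convex combination of these fields by a field with $\ell=0$. For the latter, all $S_F$ vanish, and by (\ref{rankone}) it has the form $v\mapsto Kv$ with $K$ skew-symmetric. Hence $\|f\|_*\leq\mu$.

\medskip
\noindent{\bf The crosspolytope.} Let the vertices be $\pm e_i$, and let $f$ be admissible. For $i<j$, project its values at $e_i,e_j,-e_i,-e_j$ onto ${\rm lin}\{e_i,e_j\}$. This gives angular velocities $\omega_1,\ldots,\omega_4$ with $\omega_{k+1}-\omega_k\geq-2$ cyclically, so any two differ by at most $6$. Subtracting an infinitesimal rotation of this plane makes $|\omega_k|\leq3$, and changes no other coordinate of $f$. Doing so in every coordinate plane shows that $\|f\|_*\leq3\sqrt{d-1}$.

Conversely, let $s=\sin2\eps$. By Lemma~\ref{model}, the points $x_i$ of $Z_d(s)$ satisfy $\ip{x_i}{x_j}=-6\eps+O(\eps^2)$ for $i\neq j$. For small $\eps$, there is thus an orthonormal basis $v_1,\ldots,v_d$ with $\|x_i-v_i\|\leq D_P(\eps)=O(\eps)$. Then
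$$\sum_{i\neq j}\ip{x_i}{x_j}=2\sum_i\Big\langle x_i-v_i,\sum_{j\neq i}v_j\Big\rangle+O(\eps^2).$$
It follows that $6d(d-1)\eps\leq2d\sqrt{d-1}\,D_P(\eps)+O(\eps^2)$, and the lower limit of $D_P(\eps)/\eps$ is at least $3\sqrt{d-1}$.
\proofbox

\end{document}
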